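\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\numberwithin{equation}{section}

\begin{document}

\title[Exotic definite four-manifolds]{Exotic Definite Four-Manifolds with Torsion-Free Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed negative definite $4$-manifolds with torsion-free fundamental group which admit infinitely many smooth structures. The second Betti number can be any integer at least four. The first homology can be any finite abelian group, including the trivial one. The construction glues half of a rational elliptic surface to a circle bundle over a non-orientable $3$-manifold. The smooth structures are distinguished by the Seiberg--Witten invariants of finite coverings.
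\end{abstract}

\maketitle

\section{Introduction}

Definite $4$-manifolds have a peculiar position in gauge theory. Donaldson's theorem \cite{D} determines their intersection forms completely. On the other hand the Donaldson and Seiberg--Witten invariants, which distinguish smooth structures, require $b^+>0$. For this reason exotic smooth structures on closed definite manifolds were out of reach for a long time.

The first examples are due to Levine, Lidman and Piccirillo \cite{LLP}. They have $\pi_1=\Z/2$ and $b_2=4$, and they are distinguished by their double coverings, which are indefinite. Stipsicz and Szab\'o \cite{SS1,SS2} found infinite families with the same group and lowered $b_2$. Baykur, Stipsicz and Szab\'o \cite{BSS} treated further cyclic groups of even order, and Harris, Naylor and Park \cite{HNP} treated $\Z/2\times\Z/2$. See also \cite{LT}. In all of these constructions the fundamental group has an element of order two, which acts on the universal covering as a free involution. Connected sums produce infinite groups, but they retain this element.

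This leaves the problem of whether a closed manifold with a non-zero definite form can have exotic smooth structures when its fundamental group has no torsion. In this paper we show that it can. Torsion is not needed in homology either.

\begin{theorem}\label{main}
Let $A$ be a finite abelian group and let $b\geq4$. There is a closed oriented $4$-manifold $X$ with the following properties.

$(1)$ The group $\pi_1(X)$ is torsion-free, and $H_1(X;\Z)\cong A$.

$(2)$ The intersection form of $X$ is negative definite of rank $b$.

$(3)$ $X$ admits infinitely many pairwise non-diffeomorphic smooth structures.

If $A=0$ and $b=4$, then these smooth structures can be chosen irreducible.
\end{theorem}

Here irreducible means that in every smooth connected sum decomposition one summand is a homotopy sphere. When $A=0$, the manifold has the integral cohomology ring of $\#^b\CPb$ and has no connected double covering.

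A second choice of the data in our construction gives the following.

\begin{theorem}\label{hyp}
For each $b\geq4$ there is a closed negative definite $4$-manifold with $b_2=b$ which admits infinitely many smooth structures and whose fundamental group is torsion-free and word hyperbolic.
\end{theorem}

Let us describe the construction. A negative definite manifold with $b_1=0$ satisfies $\chi+\sigma=2$. This is half of the value for the rational elliptic surface $E(1)$. So we start from an elliptic fibration with six nodal fibers, as in the quotients of $E(1)$ used in \cite{LLP,SS1}. Its boundary is the torus bundle with monodromy $-1$. In those quotients the boundary is closed off by a piece containing Klein bottles which are doubly covered by elliptic fibers. The fibers are null-homotopic on the level of fundamental groups, and so the Klein bottles produce an element of order two.

The same torus bundle is also a circle bundle over the Klein bottle. Hence it bounds a circle bundle over the exterior of any orientation-reversing knot $K$ in a $3$-manifold $Z$. We use such a filling instead. We also remove a regular fiber and glue in the product of a circle with the exterior of a knot $J$ in a rational homology sphere $Y$. The resulting manifold is definite, and its fundamental group is
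\[
\pi_1(Z)*_{K=J}\pi_1(Y).
\]
The elliptic fiber is rationally null-homologous, as it must be in a definite manifold. The main point is that it becomes essential in a finite covering once the lifts of $K$ are linearly dependent in homology. For Theorem \ref{main} the exterior of $K$ is the Gieseking manifold.

The methods by which we detect the smooth structures are known. Knot surgery is due to Fintushel and Stern \cite{FS2}, who also distinguished knot surgeries by passing to finite coverings \cite{FS3}. Knot surgery inside a cusp neighborhood was studied by Akbulut \cite{Ak}. Our coverings are close to the link surgery manifolds of \cite{FS2} and of McMullen and Taubes \cite{McT}. Their invariants are computed by the theorems of Taubes \cite{T} and Meng--Taubes \cite{MT}.

\subsection{A question}
Our argument needs a finite covering with $b^+>0$. So it does not apply to trivial or free fundamental groups. We also do not treat $b_2\leq3$. Exotic $4$-spheres have recently been proposed (see \cite{Cond} for some conditional consequences), and nothing below depends on that proposal.

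If we take the pair $(Z,K)$ of Section \ref{gieseking} and $Y=S^3$, then the construction in Section \ref{pieces} still makes sense. It gives a simply connected manifold with $\chi=6$ and $\sigma=-4$ for every knot $J$. By Freedman's theorem \cite{F} this manifold is homeomorphic to $\#^4\CPb$.

\begin{question}
Is it always diffeomorphic to $\#^4\CPb$?
\end{question}

Section 2 collects the results from gauge theory that we use. In Section 3 we construct the manifolds and study their topology. In Section 4 we compute the invariants of the coverings. Section 5 contains the examples which prove Theorems \ref{main} and \ref{hyp}.

\section{Review of Seiberg--Witten theory}

\subsection{The invariant}
Let $W$ be a closed, connected, oriented smooth $4$-manifold with $b^+(W)>1$. Put $H(W)=H_2(W;\Z)/\mathrm{Tor}$. For $c\in H(W)$ we write $t_c$ for the corresponding element of the group ring. We put
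\[
\SW_W=\sum_{\mathfrak s}\SW(W,\mathfrak s)\,t_{PD(c_1(\mathfrak s))}\ \in\ \Z[H(W)],
\]
where $\mathfrak s$ runs over the spin$^c$ structures whose moduli spaces have formal dimension zero. Up to sign, this element is preserved by orientation-preserving diffeomorphisms. We write $\doteq$ for equality up to a factor $\pm t_c$.

We use two consequences of the blow-up formula \cite{FS1,KMT}.

\begin{proposition}\label{blowup}
$(1)$ If $\SW_W\neq0$, then $\SW_{W\#\CPb}\neq0$.

$(2)$ Let $V$ be closed, simply connected and negative definite, and let $e\in H_2(V;\Z)$ satisfy $e^2=-1$. Then the support of $\SW_{W\#V}$ is invariant under the reflection in $e$.
\end{proposition}

\subsection{The product formula}
Let $N$ be a compact, connected, oriented $3$-manifold whose boundary is a non-empty union of tori. Its Milnor torsion $\tau(N)$ is an element of the fraction field of $\Z[H_1(N;\Z)/\mathrm{Tor}]$. It equals the Alexander polynomial $\Delta_N$ if $b_1(N)>1$, and it equals $\Delta_N(t)/(t-1)$ if $b_1(N)=1$.

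We call $\phi\in H^1(N;\Q)$ \emph{fibered} if it is a non-zero rational multiple of the class of a fibration $N\to S^1$. Any class $\phi$ induces a ring homomorphism from $\Z[H_1(N;\Z)/\mathrm{Tor}]$ to the integral domain $\Z[\Q]$. We have
\begin{equation}\label{fibered}
\phi_*\tau(N)\neq0\quad\text{if $\phi$ is fibered.}
\end{equation}
Indeed, after rescaling the variable, $\phi_*\tau(N)$ is the quotient of the characteristic polynomials of the monodromy on $H_1$ and on $H_0$ of the fiber \cite{Mi}.

Let $E(k)$ be the simply connected elliptic surface without multiple fibers with $\chi=12k$ and $\sigma=-8k$. Let $E(k)^\circ$ be the complement of tubular neighborhoods of two regular fibers. We denote a generator of $H^1(S^1;\Z)$ by $\theta$.

\begin{proposition}\label{product}
Suppose that disjoint $3$-tori cut $W$ into pieces, each of the form $S^1\times N$ or $E(k)^\circ$. Suppose that there is a class $\varpi\in H^2(W;\Q)$ with the following properties.

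$(1)$ On each piece $S^1\times N$ it restricts to $\theta\cup\phi_N$, where $\phi_N\in H^1(N;\Q)$ is non-zero on every component of $\partial N$.

$(2)$ It is non-zero on the fiber $F$ of each piece $E(k)^\circ$.

Then, in the fraction field of $\Z[H(W)]$,
\[
\SW_W\ \doteq\prod_{S^1\times N}(\iota_N)_*\tau(N)\ \prod_{E(k)^\circ}(t_F-t_F^{-1})^k,
\]
where $\iota_N(\gamma)=2[S^1\times\gamma]$ for $\gamma\in H_1(N;\Z)$.
\end{proposition}

This combines three results. Taubes' theorem \cite[Theorem 1.1]{T} expresses the invariant as the product of the relative invariants of the pieces. It applies to separating and non-separating $3$-tori on which $\varpi$ is non-zero; see also \cite[Section 3]{Ni}. The relative invariant of $S^1\times N$ is the Milnor torsion \cite{MT,T}. The relative invariant of $E(k)^\circ$ is $\pm(t_F-t_F^{-1})^k$; see \cite{McT,P}.

\subsection{Knot surgery}
Let $T$ be a torus with a neighborhood $T\times D^2$ in a $4$-manifold $W$, and let $\kappa\subset S^3$ be a knot with exterior $N_\kappa$. Put
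\[
W_\kappa=(W\setminus T\times\operatorname{int}D^2)\cup(S^1\times N_\kappa).
\]
The gluing sends the product of $S^1$ and a meridian of $\kappa$ to $T\times\{pt\}$, and a longitude of $\kappa$ to $\{pt\}\times\partial D^2$.

There is a map $N_\kappa\to S^1\times D^2$ which is a homeomorphism on the boundary and an isomorphism on homology. It gives a degree one map $W_\kappa\to W$ which is the identity outside the surgered region and an isomorphism on homology. We identify the homology groups by this map.

\begin{proposition}\label{knot}
Suppose that $W$ is closed with $b^+(W)>1$ and that $[T]\neq0$ in $H(W)$. Then
\[
\SW_{W_\kappa}\doteq\SW_W\cdot\Delta_\kappa(t_T^2).
\]
\end{proposition}

This is the formula of \cite{FS2}. Without hypotheses on fundamental groups it follows from \cite{T,MT}; see \cite{Ni}.

\subsection{A numerical invariant}
Let $H$ be a free abelian group of finite rank and let $0\neq f\in\Z[H]$. The Newton polytope of $f$ is the convex hull of its support. Let $v(f)\geq1$ be the least absolute value of a coefficient of $f$ at a vertex of this polytope. We put $v(0)=0$. The number $v(\SW_W)$ depends only on the oriented diffeomorphism type of $W$.

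\begin{lemma}\label{vertex}
We have $v(fg)\geq v(f)\,v(g)$.
\end{lemma}

\begin{proof}
We may assume $f,g\neq0$. Each vertex of the Newton polytope of $fg$ is the maximum point of some injective homomorphism $H\to\R$. The coefficient of $fg$ there is the product of the coefficients of $f$ and $g$ at their own maximum points, and these points are vertices.
\end{proof}

\section{Construction of the manifolds}

\subsection{Main statement}

\begin{definition}\label{datum}
A quadruple $(Z,K;Y,J)$ is \emph{admissible} if it satisfies the following conditions.

\textup{(a)} $Z$ is the mapping torus of an orientation-reversing diffeomorphism of a closed, connected, oriented surface. The knot $K\subset Z$ is transverse to the fibers and meets each of them in an odd number of points.

\textup{(b)} $Y$ is a closed, connected, oriented $3$-manifold with $b_1(Y)=0$. The exterior of the knot $J\subset Y$ fibers over the circle.

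\textup{(c)} There are an even integer $d$ and finite connected coverings $Z'\to Z$ and $Y'\to Y$ such that every component of the preimage of $K$ or of $J$ covers its image with degree $d$. Moreover $Z'$ is orientable, $b_1(Z')=1$, and the preimage of $K$ has at least two components.
\end{definition}

\begin{theorem}\label{general}
For an admissible quadruple there are closed oriented smooth $4$-manifolds $X_1,X_2,\dots$ with the following properties.

$(1)$ They are mutually homeomorphic, by orientation-preserving homeomorphisms.

$(2)$ Their fundamental group is the quotient $\Gamma$ of $\pi_1(Z)*\pi_1(Y)$ by the relation $K=J$.

$(3)$ They have $b_1=0$, and their intersection form is negative definite of rank four.

$(4)$ For each $s\geq0$, the manifolds $X_n\#s\CPb$ represent infinitely many diffeomorphism types.

$(5)$ If $\Gamma$ is not a non-trivial free product, then every $X_n$ is irreducible.
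\end{theorem}

We prove $(1)$--$(3)$ in this section and $(4)$, $(5)$ in the next. We fix an admissible quadruple throughout.

\subsection{The three pieces}\label{pieces}
Let $\alpha,\beta$ be simple closed curves on a torus which meet once. Consider the genus one Lefschetz fibration over the disk with vanishing cycles
\[
\alpha,\ \beta,\ \alpha,\ \beta,\ \alpha,\ \beta.
\]
Its boundary monodromy is $-1\in SL(2,\Z)$. Remove the preimage of a small open disk of regular values, and call the result $P$. Thus $P$ is a Lefschetz fibration over an annulus. Its boundary components $\partial_0P$ and $\partial_1P$ are torus bundles over the circle, with monodromy $1$ and $-1$ respectively.

Let $N$ be the exterior of $J$, and put
\[
Q_0=S^1\times N.
\]
The projection $\partial N\to J$ makes $\partial Q_0$ a trivial torus bundle over $J$. Its fiber is the product of $S^1$ and a meridian of $J$.

Let $M$ be the exterior of $K$. We choose the tubular neighborhood of $K$ so that $Z\to S^1$ restricts to a fibration of $M$. By (a) the knot $K$ reverses orientation, so $\partial M$ is a Klein bottle. Let $M^{or}$ be the orientation covering, and put
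\[
Q_1=(S^1\times M^{or})/(\Z/2).
\]
Here $\Z/2$ acts by a reflection on $S^1$ and by the deck transformation on $M^{or}$. The action is free and preserves orientation. So $Q_1$ is an orientable $4$-manifold, and it is a circle bundle over $M$.

The composition $\partial Q_1\to\partial M\to K$ is a torus bundle. Its fiber is the product of $S^1$ and a meridian of $K$. Going once around $K$ reflects both factors, so the monodromy is $-1$.

Hence we can glue $\partial Q_i$ to $\partial_iP$ by isomorphisms of torus bundles. We obtain a closed manifold
\[
X=Q_0\cup P\cup Q_1.
\]
Each $Q_i$ is orientable and has connected boundary. So the orientation of $P$ as a Lefschetz fibration extends over $X$.

\subsection{The fundamental group}

\begin{lemma}\label{pi}
We have $\pi_1(X)\cong\Gamma$ and $b_1(X)=0$. If $\pi_1(Y)$ is torsion-free and $J\neq1$ in $\pi_1(Y)$, then $\Gamma$ is an amalgamated product over $\Z$ and is torsion-free.
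\end{lemma}

\begin{proof}
The vanishing cycles generate the fundamental group of the fiber $F$. So $\pi_1(P)\cong\Z$ is the fundamental group of the annulus, and $\pi_1(\partial_iP)\to\pi_1(P)$ is surjective with kernel $\pi_1(F)$. By van Kampen's theorem, $\pi_1(Q_i\cup P)$ is the quotient of $\pi_1(Q_i)$ by the normal closure of $\pi_1(F)$.

The group $\pi_1(F)$ is generated by the circle fiber of $Q_i$ and a meridian. Killing the first gives $\pi_1(N)$ or $\pi_1(M)$. Killing the second then gives
\[
\pi_1(Q_0\cup P)\cong\pi_1(Y),\qquad\pi_1(P\cup Q_1)\cong\pi_1(Z).
\]
A generator of $\pi_1(P)$ goes to $J$ and to $K$, with suitable orientations. The two submanifolds meet in $P$, so $\pi_1(X)\cong\Gamma$.

Since $Z$ fibers over the circle and $b_1(Z')=1$, we have $b_1(Z)=1$, and $K$ spans $H_1(Z;\Q)$. As $b_1(Y)=0$, it follows that $b_1(X)=0$.

The group $\pi_1(Z)$ is an extension of $\Z$ by the fundamental group of an orientable surface. So it is torsion-free, and $K\neq1$. Under the last hypothesis both $K$ and $J$ have infinite order, and $\Gamma$ is an amalgamated product. An element of finite order in an amalgamated product is conjugate into a factor.
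\end{proof}

\subsection{A finite covering}\label{cover}
Let $K_1,\dots,K_l$ be the components of the preimage of $K$ in $Z'$, and let $J_1,\dots,J_r$ be those of the preimage of $J$ in $Y'$. Thus $l\geq2$, and the two coverings have degrees $ld$ and $rd$. Let $M'\to M$ and $N'\to N$ be their restrictions.

We pull back the three pieces as follows.

$\bullet$ Put $Q_0'=S^1\times N'$. It covers $Q_0$ with degree $rd$ and has $r$ boundary components.

$\bullet$ Let $Q_1'$ be the pull-back of $Q_1$ to $M'$. Since $M'$ is orientable, $Q_1'\cong S^1\times M'$. It covers $Q_1$ with degree $ld$ and has $l$ boundary components.

$\bullet$ Let $P'$ be the pull-back of $P$ to the connected $d$-fold covering of the annulus. It has $6d$ nodal fibers. Its boundary monodromies are trivial since $d$ is even. By the classification of genus one Lefschetz fibrations over the sphere \cite[Chapter 8]{GS},
\[
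P'\cong E(d/2)^\circ.
\]

By (c), every boundary component of these three manifolds is the pull-back of the corresponding torus bundle to the connected $d$-fold covering of its base circle. So the gluing maps of $X$ lift to any choice of these boundary components.

Take copies
\[
Q'_{0,i},\qquad Q'_{1,j},\qquad P'_{ij}\qquad(1\leq i\leq l,\ \ 1\leq j\leq r)
\]
of $Q_0'$, $Q_1'$ and $P'$. Using lifts of the gluing maps, attach $P'_{ij}$ to the $j$-th boundary component of $Q'_{0,i}$ and to the $i$-th boundary component of $Q'_{1,j}$. Every boundary component is used exactly once. We obtain a closed connected manifold $X'$ and a covering $X'\to X$ of degree
\[
D=lrd\ \geq\ 4.
\]

\begin{lemma}\label{definite}
$X$ is negative definite with $b_2(X)=4$.
\end{lemma}

\begin{proof}
The pieces $S^1\times N'$ and $S^1\times M'$ have $\chi=0$. They also have $\sigma=0$, since they admit orientation-reversing diffeomorphisms. Each of the $lr$ copies of $P'$ has $\chi=6d$ and $\sigma=-4d$. By additivity, $\chi(X')=6D$ and $\sigma(X')=-4D$. So $\chi(X)=6$ and $\sigma(X)=-4$. Since $b_1(X)=0$, we get $b_2(X)=4$.
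\end{proof}

\subsection{The homeomorphism type}
Let $C\subset\operatorname{int}P$ be the preimage of a disk which contains exactly two critical values, with vanishing cycles $\alpha$ and $\beta$. This is the cusp neighborhood. It is simply connected, and $H_2(C;\Z)\cong\Z$ is generated by a regular fiber $T\subset\operatorname{int}C$. In particular its intersection form is zero, and it is spin.

Let $\kappa_n$, $n\geq1$, be the twist knot with
\[
\Delta_{\kappa_n}(t)=nt-(2n-1)+nt^{-1}.
\]
We define $X_n$ to be the result of knot surgery on $X$ along $T$ with the knot $\kappa_n$.

We recall Boyer's theorem \cite[Theorem 0.7 and Proposition 0.8]{Bo}. Let $V_1,V_2$ be compact, simply connected, smooth spin $4$-manifolds with connected boundary. Let $f:\partial V_1\to\partial V_2$ be an orientation-preserving homeomorphism. Suppose that there is an isometry $H_2(V_1)\to H_2(V_2)$ which, together with $f_*$ and Poincar\'e duality, gives an isomorphism of the homology sequences of the pairs $(V_i,\partial V_i)$. If $V_1\cup_f(-V_2)$ is spin, then $f$ extends to a homeomorphism $V_1\to V_2$.

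\begin{lemma}\label{homeo}
For every knot $\kappa$, the identity of $\partial C$ extends to a homeomorphism $C_\kappa\to C$.
\end{lemma}

\begin{proof}
The complement $C^\circ$ of a tubular neighborhood of $T$ in $C$ fibers over an annulus, with vanishing cycles $\alpha$ and $\beta$. So $\pi_1(C^\circ)$ is generated by a meridian of $T$, and loops in a parallel copy of $T$ are null-homotopic in $C^\circ$. Hence the circle factor and the meridian of $\kappa$ are trivial in $\pi_1(C_\kappa)$. They normally generate $\pi_1(S^1\times N_\kappa)$. So the longitude of $\kappa$, which is the meridian of $T$, is trivial as well. Thus $C_\kappa$ is simply connected.

The degree one map $C_\kappa\to C$ is the identity on the boundary and an isomorphism on homology. It provides the required isometry.

Exactly two spin structures on $\partial N_\kappa$ induce the bounding structure on the longitude. They are the ones which extend over $N_\kappa$. They are also the ones which extend over the solid torus in which the longitude bounds a disk. So the spin structure of $C$, restricted to $C^\circ$, extends over $S^1\times N_\kappa$. Therefore $C_\kappa$ and $C$ have spin structures which agree on the boundary, and $C_\kappa\cup(-C)$ is spin. Now Boyer's theorem applies.
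\end{proof}

It follows that every $X_n$ is homeomorphic to $X$, by a homeomorphism which is the identity outside $C$. With Lemmas \ref{pi} and \ref{definite}, this proves $(1)$--$(3)$ of Theorem \ref{general}.

\section{Non-triviality of the invariants}

\subsection{A cohomology class on the covering}
Let $m_i\subset\partial M'$ be a meridian of $K_i$. The next lemma is where we use the conditions $b_1(Z')=1$ and $l\geq2$ together.

\begin{lemma}\label{phi}
There is a fibered class $\phi\in H^1(M';\Q)$ with $\phi(m_i)\neq0$ for all $i$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
H_2(Z';\Q)\longrightarrow H_2(Z',M';\Q)\cong\Q^l\longrightarrow H_1(M';\Q),
\]
in which the $i$-th basis vector goes to $m_i$. By Poincar\'e duality the first group is one-dimensional. It is spanned by a fiber of $Z'\to S^1$, which has non-zero intersection number with every $K_i$. So the kernel of the second map is spanned by a vector with no zero entry. Since $l\geq2$, this line contains no basis vector. Hence $m_i\neq0$ in $H_1(M';\Q)$ for every $i$.

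The fibration $M'\to S^1$ gives a closed $1$-form which has no zeros on $M'$ and whose restriction to $\partial M'$ has no zeros. These conditions are open, so all nearby rational classes are fibered \cite{Ti}. We choose one outside the hyperplanes $\phi(m_i)=0$.
\end{proof}

\begin{lemma}\label{varpi}
There is a class $\varpi\in H^2(X';\Q)$ which satisfies the hypotheses of Proposition \ref{product} for the decomposition in Section \ref{cover}, and for which the resulting classes on all the copies of $M'$ and $N'$ are fibered.
\end{lemma}

\begin{proof}
The fibers of $P$ are coherently oriented. This orients the fibers of $\partial Q_0$ and $\partial Q_1$, and of all their coverings.

On $Q_1'\cong S^1\times M'$ take the class $\theta\cup\phi$, with $\phi$ as in Lemma \ref{phi}. Its value on the oriented fiber of the $i$-th boundary component is
\[
c_i=\pm\phi(m_i)\neq0.
\]
We use this same class on every copy $Q'_{1,j}$.

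Since $b_1(Y)=0$, the meridian of $J$ spans $H_1(N;\Q)\cong\Q$. So there is a fibered class $\psi$ on $N$ such that $\theta\cup\psi$ has value $1$ on the oriented fiber of $\partial Q_0$. Its pull-back $\psi'$ to $N'$ is fibered. The class $\theta\cup\psi'$ has value $1$ on the oriented fiber of every boundary component of $Q_0'$. On the copy $Q'_{0,i}$ we use the class $\theta\cup c_i\psi'$.

These choices give a class in $H^2(\partial P'_{ij};\Q)$ which has value $c_i$ on the fibers of both boundary components. A class on $\partial P'$ extends over $P'$ if and only if it vanishes on the image of
\[
\partial:H_3(P',\partial P';\Q)\longrightarrow H_2(\partial P';\Q).
\]
Now $H_3(P',\partial P';\Q)\cong H^1(P';\Q)\cong\Q$. A generator is the preimage of an arc of regular values which joins the two boundary circles of the annulus. Its boundary is the difference of two fibers, one in each component of $\partial P'$. So our class extends over $P'_{ij}$.

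The classes on the pieces now agree on all the $3$-tori. By the Mayer--Vietoris sequence they are the restrictions of a class $\varpi$ on $X'$. Its value on the fiber of $P'_{ij}$ is $c_i\neq0$.
\end{proof}

\subsection{Computation of the invariants}

\begin{proposition}\label{nonzero}
We have $b^+(X')>1$ and $\SW_{X'}\neq0$. The fiber of each $P'_{ij}$ is non-zero in $H(X')$.
\end{proposition}

\begin{proof}
Since $\chi(X')+\sigma(X')=2D$, we have $b^+(X')=D-1+b_1(X')>1$. Let $F_{ij}$ be the fiber of $P'_{ij}$. It is non-zero in $H(X')$ because $\varpi(F_{ij})=c_i$. By Lemma \ref{varpi} and Proposition \ref{product},
\begin{equation}\label{formula}
\SW_{X'}\doteq\prod_{i=1}^l(\iota_{0,i})_*\tau(N')\ \prod_{j=1}^r(\iota_{1,j})_*\tau(M')\ \prod_{i,j}\bigl(t_{F_{ij}}-t_{F_{ij}}^{-1}\bigr)^{d/2}.
\end{equation}
Here $\iota_{0,i}$ and $\iota_{1,j}$ are the maps associated with the pieces $Q'_{0,i}$ and $Q'_{1,j}$.

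Apply $\varpi_*:\Z[H(X')]\to\Z[\Q]$ to each factor. The factors of the first two kinds go to $(2c_i\psi')_*\tau(N')$ and $(2\phi)_*\tau(M')$. These are defined and non-zero by \eqref{fibered}. The factors of the third kind have non-zero image since $c_i\neq0$. So every factor in \eqref{formula} is non-zero, and so is the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} $(4)$]
Fix $s\geq0$, and blow up $X$ at $s$ points outside $C$. The induced covering is
\[
W=X'\#sD\,\CPb.
\]
By Propositions \ref{nonzero} and \ref{blowup}, $\SW_W\neq0$.

Since $C$ is simply connected, its preimage in $W$ consists of $D$ disjoint copies of $C$. They contain tori $T_1,\dots,T_D$. Each is a fiber of some $P'_{ij}$, so each is non-zero in $H(W)$. Let $W_n$ be the result of knot surgery with $\kappa_n$ along all these tori. It is a connected $D$-fold covering of $X_n\#s\CPb$. By Proposition \ref{knot},
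\begin{equation}\label{Wn}
\SW_{W_n}\doteq\SW_W\prod_{a=1}^D\bigl(n\,t_{T_a}^2-(2n-1)+n\,t_{T_a}^{-2}\bigr).
\end{equation}
Each of the last $D$ factors has $v=n$. So Lemma \ref{vertex} gives
\[
v(\SW_{W_n})\geq n^D.
\]

The manifold $X_n\#s\CPb$ has only finitely many connected $D$-fold coverings. All of them have $\chi+\sigma=2D$, and hence $b^+>1$. Let $v_n$ be the maximum of $v(\SW)$ over these coverings. A diffeomorphism between two of the manifolds $X_n\#s\CPb$ preserves orientation, because they have the same non-zero signature. So $v_n$ depends only on the diffeomorphism type. Since $v_n\geq n^D$, there are infinitely many types.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem \ref{general} $(5)$]
Take $s=0$ above, so that $W=X'$. Let $\Lambda\subset H(X')=H(W_n)$ be the subgroup generated by the tori $S^1\times\gamma$ in the pieces $Q'_{0,i}$ and $Q'_{1,j}$. It contains all the fibers $F_{ij}$. Loops in a $3$-manifold can be made disjoint, so the intersection form vanishes on $\Lambda$. By \eqref{formula} and \eqref{Wn}, the support of $\SW_{W_n}$ is non-empty and lies in a single coset of $\Lambda$. Hence the difference of any two classes in the support has square zero.

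Suppose that $X_n=U\#V$. By the hypothesis on $\Gamma$ we may assume that $V$ is simply connected. It is negative definite with $b_2(V)\leq4$. If $b_2(V)>0$, then there is a class $e\in H_2(V;\Z)$ with $e^2=-1$.

Since $V$ is simply connected, it is also a connected summand of $W_n$. Take a class $c$ in the support of $\SW_{W_n}$. It is characteristic, so $c\cdot e$ is odd. By Proposition \ref{blowup} $(2)$, the class $c+2(c\cdot e)e$ also lies in the support. The difference of these two classes has negative square, which is a contradiction. So $b_2(V)=0$, and $V$ is a homotopy sphere.
\end{proof}

\section{Examples}

\subsection{The Gieseking manifold}\label{gieseking}
Let $Z$ be the mapping torus of
\[
B=\begin{pmatrix}1&1\\1&0\end{pmatrix}:\ \R^2/\Z^2\longrightarrow\R^2/\Z^2,
\]
and let $K$ be the suspension of the origin. Its exterior is the Gieseking manifold. Since $\det B=-1$, condition (a) holds. Since $\det(B-1)=-1$, the group $H_1(Z;\Z)$ is infinite cyclic and is generated by $K$.

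Let $Z'$ be the mapping torus of $B^6$ on $\R^2/2\Z^2$. It is an orientable $24$-fold covering of $Z$. We have $b_1(Z')=1$, because $1$ is not an eigenvalue of $B^6$. Moreover
\[
B^3=\begin{pmatrix}3&2\\2&1\end{pmatrix}\equiv1\pmod 2.
\]
So $B^6$ fixes the four points of $\Z^2/2\Z^2$. Hence the preimage of $K$ has four components, and each has degree $6$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y_0$ be the Brieskorn homology sphere $\Sigma(5,6,7)$, and let $J_0$ be its exceptional fiber of order $6$. The exterior of $J_0$ is Seifert fibered over a disk, so it fibers over the circle. Thus $J_0$ is a fibered knot. The manifold $Y_0$ is aspherical. The surjection from $\pi_1(Y_0)$ to the hyperbolic $(5,6,7)$ triangle group sends $J_0$ to an element of order $6$.

Let $Y_1$ be a connected sum of closed oriented hyperbolic $3$-manifolds with $H_1(Y_1;\Z)\cong A$. For the summands one can take $p/q$ surgeries on the figure-eight knot with $q$ large \cite{Th}. Choose a fibered knot $J_1\subset Y_1$, which exists by \cite{My}. If $A=0$, we take $Y_1=S^3$ and the unknot. Put
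\[
(Y,J)=(Y_0\#Y_1,\ J_0\#J_1).
\]
Then $J$ is fibered, so (b) holds. The group $\pi_1(Y)$ is a free product of torsion-free groups, so it is torsion-free.

The triangle group has a torsion-free normal subgroup of finite index. Let $Y'\to Y$ be the regular covering which corresponds to its preimage in $\pi_1(Y)$. The class of $J$ has order $6$ in the deck group. So $J\neq1$, and every component of the preimage of $J$ has degree $6$. Thus $(Z,K;Y,J)$ is admissible with $d=6$.

By Lemma \ref{pi} the group $\Gamma$ is torsion-free. Since $K$ generates $H_1(Z;\Z)\cong\Z$, the abelianization of $\Gamma$ is $H_1(Y;\Z)\cong A$. Theorem \ref{general} with $s=b-4$ gives $(1)$--$(3)$.

Finally let $A=0$. Then $\pi_1(Z)$ and $\pi_1(Y)$ are fundamental groups of closed aspherical $3$-manifolds. So they are freely indecomposable and not cyclic. Suppose that $\Gamma=\Gamma_1*\Gamma_2$. By the Kurosh theorem each of the two subgroups lies in a conjugate of $\Gamma_1$ or $\Gamma_2$. They intersect non-trivially, so they lie in the same conjugate. They also generate $\Gamma$, so the decomposition is trivial. Hence the manifolds $X_n$ are irreducible by Theorem \ref{general} $(5)$.
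\end{proof}

\subsection{A hyperbolic group}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $\varphi:S^2\to S^2$ be the rotation by $2\pi/3$ about the polar axis, composed with the reflection in the equatorial plane. Let $Z$ be its mapping torus, and let $K$ be the suspension of an orbit of three points on the equator. Then $\pi_1(Z)=\langle u\rangle\cong\Z$ and $K=u^3$. The $6$-fold cyclic covering of $Z$ is $Z'=S^2\times S^1$. The preimage of $K$ in it has three components, each of degree $2$.

Let $Y$ be the $2/q$ surgery on the figure-eight knot with $q$ odd, and let $J$ be the core of the filling torus. The exterior of $J$ is the figure-eight exterior, which fibers over the circle. The class of $J$ generates $H_1(Y;\Z)\cong\Z/2$. So its preimage in the double covering $Y'$ is connected and has degree $2$. Thus the quadruple is admissible with $d=2$.

For large $q$, the manifold $Y$ is hyperbolic and $J$ is a simple closed geodesic \cite{Th}. So $\langle J\rangle$ is a maximal cyclic subgroup of the torsion-free hyperbolic group $\pi_1(Y)$, and hence it is malnormal. The group
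\[
\Gamma=\langle u\rangle*_{u^3=J}\pi_1(Y)
\]
is torsion-free by Lemma \ref{pi}. An amalgamated product of hyperbolic groups over an infinite cyclic subgroup which is malnormal in one factor is hyperbolic \cite{BF}. So $\Gamma$ is hyperbolic, and Theorem \ref{general} with $s=b-4$ completes the proof.
\end{proof}

\end{document}
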